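# A short proof of the 0.614247 guarantee for spectral Max-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soto showed that Trevisan's spectral algorithm is a 0.614247-approximation for Max-Cut and for Maximum Colored Cut. We give a short, self-contained proof, including Soto's guarantee for every value of the optimum. The rounding analysis comes from expanding one square. The approximation ratio comes from computing one area in two ways, with no minimization over the value of the optimum.

## 1. Background and statement

Goemans and Williamson [1] approximate Max-Cut within 0.87856 by semidefinite programming. Trevisan [5] gave the first algorithm that beats 1/2 without it. His algorithm repeatedly rounds an eigenvector, and he proved the ratio 0.531 using an analysis of the recursion due to Charikar.

Soto [4] improved the ratio to 0.614247 and extended it to Maximum Colored Cut. His rounding bound is used by Kale and Seshadhri [2], and the colored algorithm is applied to MAX 2SAT in [3]. To my knowledge, Soto's bound is the best known for this algorithm, and no simpler proof of it has appeared.

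### The problem

Each edge $ij$ of a graph has a weight $w_{ij}\ge0$ and a sign $\sigma_{ij}=\pm1$. An assignment $y\in\{\pm1\}^V$ *satisfies* $ij$ if $y_i=\sigma_{ij}y_j$. Maximum Colored Cut asks for the largest satisfied weight. Max-Cut is the case $\sigma\equiv-1$.

For $x\in\mathbb R^V$, define
$$
\eta(x)=\frac{\sum_{ij\in E} w_{ij}(x_i-\sigma_{ij}x_j)^2}{2\sum_{ij\in E} w_{ij}(x_i^2+x_j^2)}
$$
whenever the denominator is nonzero. If $x$ is an assignment, $\eta(x)$ is the fraction of weight it fails to satisfy. Minimizing $\eta$ over real vectors is an eigenvector computation. As in [4], we take this computation to be exact.

Given a partial assignment $z\in\{-1,0,1\}^V$, call an edge *good* if $\sigma_{ij}z_iz_j=1$, *bad* if $\sigma_{ij}z_iz_j=-1$, and *crossing* if exactly one of $z_i,z_j$ is zero. Edges of these three kinds are *incident*. Write Good, Bad, Cross and Inc for the corresponding total weights. The *recoverable ratio* of $z$ is
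$$
(\mathrm{Good}+\tfrac12\mathrm{Cross})/\mathrm{Inc},
$$
or $1$ if $\mathrm{Inc}=0$.

For $s>0$, the *sweep vector* $z^s$ of $x$ has $z^s_i=\operatorname{sign}(x_i)$ if $x_i^2\ge s$, and $z^s_i=0$ otherwise.

### The algorithm [4, 5]

1. If the total weight is zero, return any assignment. Otherwise find $x$ minimizing $\eta(x)$.
2. Choose a nonzero sweep vector $z$ of $x$ with the largest recoverable ratio $\rho$.
3. If $\rho<1/2$, return an assignment satisfying at least half the weight, for example a greedy one.
4. Otherwise recurse on the graph induced by $\{i:z_i=0\}$, obtaining $y'$. Complete $z$ by $y'$ or by $-y'$, whichever is better.

### The theorem

For $0\le\eta\le1/2$, put
$$
f_1(\eta)=\frac{-1+\sqrt{4\eta^2-8\eta+5}}{2(1-\eta)},\qquad
f_2(\eta)=\frac1{1+2\sqrt{\eta(1-\eta)}}.
$$
These functions agree at exactly one point $\varepsilon_0\approx0.22815$ (see Section 2). Let $f=f_2$ on $[0,\varepsilon_0]$ and $f=f_1$ on $[\varepsilon_0,1/2]$. Let $g=\max(1/2,f)$, extended by $g(\eta)=1/2$ for $\eta>1/2$.

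**Theorem** (Soto [4, Theorems 3.1 and 3.2]). *Scale the total weight to $1$, let the optimum be $1-\varepsilon$, and let $\mathrm{ALG}$ be the weight satisfied by the algorithm. Then*
$$
\mathrm{ALG}\ \ge\ \int_0^1 g(\varepsilon/r)\,dr\ \ge\ 0.614247\,(1-\varepsilon).
$$

### What is new

The contribution is the proof, which replaces both laborious parts of [4].

* **Rounding.** Soto proves an edge inequality by cases and introduces a second multiplier. He then maximizes a rational function under constraints, separating critical points from boundary points. Here both branches of $f$ are substitutions into one inequality, Lemma 1, whose proof expands a square.
* **The ratio.** Soto evaluates the integral on three ranges of $\varepsilon$ and divides by $1-\varepsilon$. He states that the resulting function, which has a long closed form, can be checked to be convex, and minimizes it numerically. Here $\varepsilon$ factors out, and only one numerical inequality remains.

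Averaging over squared thresholds is from Trevisan [5]. Section 3 is Charikar's argument, as used in [4, 5]. No result of those papers is assumed.

## 2. One round

**Lemma 1.** *Let $\eta=\eta(x)$, and let $\rho$ be the largest recoverable ratio of a nonzero sweep vector of $x$. Then*
$$
1-\rho\ \le\ \frac{\eta}{\theta}+\theta\rho^2(1-\eta)\qquad\text{for all }0<\theta\le1. \tag{1}
$$

*Proof.* For each edge $ij$, put
$$
a=\tfrac12|x_i+\sigma_{ij}x_j|,\qquad b=\tfrac12|x_i-\sigma_{ij}x_j|.
$$
All sums below are over edges. Scale $x$ so that $\sum w(a^2+b^2)=1$. Then $\sum wb^2=\eta$ and $\sum wa^2=1-\eta$.

The numbers $|x_i|,|x_j|$ are $a+b$ and $|a-b|$ in some order, and $\sigma_{ij}x_ix_j=a^2-b^2$. So the sets of thresholds $s$ at which the edge is incident, crossing and bad have lengths
$$
(a+b)^2,\qquad 4ab,\qquad (b-a)_+^2,
$$
respectively, where $u_+=\max(u,0)$.

Every sweep vector satisfies $(1-\rho)\mathrm{Inc}\le\mathrm{Bad}+\frac12\mathrm{Cross}$. Integrate this over $s>0$ and subtract $2(1-\rho)\sum wab$ from both sides:
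$$
1-\rho\ \le\ \sum w\big[(b-a)_+^2+2\rho ab\big].
$$
Since $0\le\theta\rho\le1$ and $\theta\le1$,
$$
(b-a)_+^2+2\rho ab\ \le\ \frac{(b-\theta\rho a)^2}{\theta}+2\rho ab\ =\ \frac{b^2}{\theta}+\theta\rho^2a^2 .
$$
Summing with weights gives (1). ∎

The proof uses the evident bound $(b-a)_+^2\le(b-ca)^2$ for $c\le1$. Soto's edge inequality [4, Lemma 2.2] reduces to this same bound when rewritten in the variables $a,b$, with $c=1-2\beta$ for his parameter $\beta$.

We next record the elementary properties of $f$. The number $f_1(\eta)$ is the positive root $u$ of
$$
1-u=\eta+u^2(1-\eta),\qquad\text{equivalently}\qquad 1-\eta=\frac{u}{1-u^2}. \tag{2}
$$
Hence $f_1$ is strictly decreasing, takes values in $(0,1)$, and has $f_1(1/3)=1/2$.

Put $t(\eta)=\sqrt{\eta/(1-\eta)}$. The AM–GM inequality in (2) gives $1-f_1\ge2f_1\sqrt{\eta(1-\eta)}$. Thus $f_1\le f_2$, with equality exactly when $f_1=t$. As $t$ increases from $0$ to $1$ on $[0,1/2]$, equality holds at a unique point $\varepsilon_0$, and
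$$
\eta\le\varepsilon_0\iff t(\eta)\le f_1(\eta)\iff t(\eta)+2\eta\le1. \tag{3}
$$
The last equivalence compares the two sides of the first equation in (2) at $u=t(\eta)$. In particular $\varepsilon_0<1/3$. So $g$ decreases continuously and strictly from $1$ to $1/2$ on $[0,1/3]$, and is constant afterwards.

**Corollary 2.** *In Lemma 1, if $\eta\le1/2$ then $\rho\ge f(\eta)$. Hence always $\max(1/2,\rho)\ge g(\eta)$.*

*Proof.* Take $\theta=1$ in (1) and compare with (2) to get $\rho\ge f_1(\eta)$.

If $0<\eta\le\varepsilon_0$, then (3) now allows $\theta=t(\eta)/\rho$. This gives $1-\rho\le2\rho\sqrt{\eta(1-\eta)}$, that is, $\rho\ge f_2(\eta)$. If $\eta=0$, let $\theta\to0$. ∎

## 3. Summing over rounds

The algorithm terminates because each round removes a vertex. Let $1=W_1\ge\dots\ge W_m>0$ be the nonzero total weights of the successive graphs, and put $W_{m+1}=0$. Let $\eta_k,\rho_k$ be the values found in round $k$.

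Round $k$ disposes of weight $W_k-W_{k+1}$. The output satisfies at least a fraction $\max(1/2,\rho_k)$ of this weight. In step 3 this is immediate. In step 4, one of $\pm y'$ satisfies at least half the crossing weight, and both satisfy the same edges of the remaining graph.

An optimal assignment, restricted to the $k$th graph, fails on weight at most $\varepsilon$. Hence $\eta_k\le\varepsilon/W_k\le\varepsilon/r$ for $0<r\le W_k$. By Corollary 2 and the monotonicity of $g$,
$$
\mathrm{ALG}\ \ge\ \sum_{k=1}^m (W_k-W_{k+1})\,g(\eta_k)\ \ge\ \int_0^1g(\varepsilon/r)\,dr .
$$
This is the first inequality of the theorem.

## 4. The ratio

Let $h:(1/2,1)\to(0,1/3)$ be the inverse of $g$, and fix $\alpha\in(1/2,1)$. Consider the region
$$
\{(r,u):\ r>0,\ \ g(\varepsilon/r)<u<\alpha\}.
$$
Its vertical section at $r$ has length $(\alpha-g(\varepsilon/r))_+$. Its horizontal section at height $u\in(1/2,\alpha)$ is the interval $0<r<\varepsilon/h(u)$, and its other horizontal sections are empty. Computing the area both ways gives
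$$
\alpha-\int_0^1g(\varepsilon/r)\,dr\ \le\ \varepsilon\int_{1/2}^{\alpha}\frac{du}{h(u)}. \tag{4}
$$
Therefore $\int_0^1g(\varepsilon/r)\,dr\ge\alpha(1-\varepsilon)$ holds for every $\varepsilon$ as soon as
$$
\int_{1/2}^{\alpha}\frac{du}{h(u)}\ \le\ \alpha. \tag{5}
$$

It remains to check (5) for $\alpha=0.614247$. We split the integral at $u=0.545$. The eight-place decimals below are accurate to within $10^{-8}$.

**The range $u\le0.545$.** Since $g\ge f_1$, equation (2) gives $h(u)\ge(1-u-u^2)/(1-u^2)>0$. With $\varphi=(1+\sqrt5)/2$, this range contributes at most
$$
\begin{aligned}
\int_{0.5}^{0.545}\frac{1-u^2}{1-u-u^2}\,du
&=\left[u-\frac{\varphi^{-1}}{\sqrt5}\ln(\varphi^{-1}-u)-\frac{\varphi}{\sqrt5}\ln(\varphi+u)\right]_{0.5}^{0.545}\\
&\approx0.045+0.13268192-0.01521280,
\end{aligned}
$$
which is less than $0.162470$.

**The range $u\ge0.545$.** Write $u=(1+\tau^2)/2$, so that $0.3\le\tau\le\tau_1=\sqrt{2\alpha-1}\approx0.47801046$. The number
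$$
\eta=\frac{(1-\tau)^2}{2(1+\tau^2)}
$$
satisfies $f_2(\eta)=u$ and $t(\eta)=(1-\tau)/(1+\tau)$. Since $t(\eta)+2\eta\le\frac7{13}+\frac{49}{109}<1$, (3) gives $\eta\le\varepsilon_0$, so $h(u)=\eta$. This range contributes
$$
\begin{aligned}
\int_{0.3}^{\tau_1}\frac{2\tau(1+\tau^2)}{(1-\tau)^2}\,d\tau
&=\left[\tau^2+4\tau+8\ln(1-\tau)+\frac4{1-\tau}\right]_{0.3}^{\tau_1}\\
&\approx0.138494+0.71204184-2.34746229+1.94870309,
\end{aligned}
$$
which is less than $0.451777$.

Since $0.162470+0.451777=0.614247$, condition (5) holds. This proves the theorem. ∎

**Remark.** The reduction to (5) loses nothing. At $\varepsilon=h(\alpha)$, we have $g(\varepsilon/r)<\alpha$ exactly when $r<1$, so (4) is an equality. Hence the largest $\alpha$ satisfying (5) is exactly Soto's constant,
$$
\min_{0\le\varepsilon\le1/2}\ \frac1{1-\varepsilon}\int_0^1g(\varepsilon/r)\,dr .
$$

## References

[1] M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, *J. ACM* 42 (1995), 1115–1145.

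[2] S. Kale and C. Seshadhri, Combinatorial approximation algorithms for MaxCut using random walks, *Innovations in Computer Science*, 2011. arXiv:1008.3938.

[3] A. Paul, M. Poloczek and D. P. Williamson, Simple approximation algorithms for balanced MAX 2SAT, *Algorithmica* 80 (2018). doi:10.1007/s00453-017-0312-6.

[4] J. A. Soto, Improved analysis of a Max-Cut algorithm based on spectral partitioning, *SIAM J. Discrete Math.* 29 (2015). arXiv:0910.0504.

[5] L. Trevisan, Max Cut and the smallest eigenvalue, *SIAM J. Comput.* 41 (2012), 1769–1786. arXiv:0806.1978.
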